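# A closed inequality for the flow of the effective potential in the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional Renormalization Group studies of the BCS-BEC crossover truncate an infinite hierarchy of flow equations. We derive constraints on the untruncated flow with a mass-like boson regulator, valid at every temperature, chemical potential and scattering length. The flowing potential is convex in $\rho=|\phi|^2$. It has a single minimum, which moves continuously and connects the BCS order parameter to the exact one. Our main result is a differential inequality for the flow that contains only the potential itself. No momentum-dependent vertex and no cutoff-dependent constant enters it. As an application, at least $4/9$ of the contact induced by a pair source at the scale-invariant unitary point is condensed.

## 1. Introduction

The crossover from Cooper pairs to tightly bound molecules has no small parameter near unitarity. Boettcher, Pawlowski and Diehl [1] obtained its finite temperature phase diagram from the Functional Renormalization Group (FRG). They used a derivative expansion and a potential $U_k(\rho)$ of second order in $\rho$. In this truncation the flow passes between a symmetric and a broken regime, the minimum $\rho_{0,k}$ vanishes continuously, and its infrared limit is the order parameter. Other truncations and regulators have been studied [2,3], but in each case the neglected couplings remain uncontrolled.

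Two obstacles stand in the way of exact statements. First, the known convexity property of exact flows [4] concerns the regulated potential as a function of $\phi$. It allows several competing minima of $U_k$. Second, the flow of the potential involves the full momentum dependence of the propagator, and through it all higher vertices.

Recent work supplies a tool for both problems. Rayudu, Misawa, Zhao and Takahashi [5] proved a Lee–Yang theorem for the attractive Hubbard model in a pairing field. Mishra and Senthilkumar [6] wrote a Hubbard partition function in terms of squared determinants and used real stable polynomials to compare two-point susceptibilities. We use a representation of the same kind.

Our statement (A) below follows from the Lee–Yang property and convexity. This route from zeros to inequalities is familiar from ferromagnets [7,8]. Statement (B) rests on an inequality for three-point cumulants. Its algebraic core, the sign of a $2\times2\times2$ hyperdeterminant, is known in the theory of determinantal and stable polynomials [9]. To our knowledge, its use to close the flow of a Fermi gas is new.

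The results fall short of a quantitative solution. They replace structural assumptions of [1] by exact statements, but they do not improve the best values of $T_{\rm c}/T_{\rm F}$ or of the Bertsch parameter [10]. We also do not prove that the order parameter stays continuous once the regulator is removed.

Sec. 2 introduces the model and the flow. Sec. 3 states and derives the constraints, and Sec. 4 applies them to the crossover. The central correlation inequality is proven in Appendix A, and limits are treated in Appendix B.

## 2. Microscopic model and flow equation

### 2.1. Two-component fermions with a pair source

We set $\hbar=k_{\rm B}=2M=1$ and regularize the broad resonance model on a periodic cubic lattice of spacing $\ell$ and volume $V$. With the pair operator $B(x)=\psi_\downarrow(x)\psi_\uparrow(x)$ and a real source $J$, the Hamiltonian is

$$
H=K-u\int_x\,(B+J)^\dagger(B+J),\qquad K=\sum_{p,\sigma}(\varepsilon_p-\mu)\,c^\dagger_{p\sigma}c_{p\sigma}. \tag{1}
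$$

The dispersion is real and even in $p$. The attraction $u>0$ is related to the scattering length $a$ by

$$
\frac1u=\int_p\frac1{2\varepsilon_p}+\nu,\qquad \nu=-\frac1{8\pi a}. \tag{2}
$$

A fixed, frequency-independent fermion regulator may be added to $K$ without changing the arguments. Eq. (1) results from integrating out a Hubbard–Stratonovich field with mass term $|\varphi|^2/u$ and source term $-J(\varphi+\varphi^*)$.

We define $W(\nu,J)=(\beta V)^{-1}\log{\rm Tr}\,e^{-\beta H}$, so that $P=W(\nu,0)$ is the pressure. Differentiation gives

$$
\tfrac12\partial_JW=\phi=u(\langle B\rangle+J),\qquad -\partial_\nu W=\phi^2+g^2, \tag{3}
$$

where

$$
g^2=u^2\big(\langle B^\dagger B\rangle-\langle B\rangle^2\big)\ge0 . \tag{4}
$$

At $J=0$, the combination $(\phi^2+g^2)/4$ is Tan's contact density [11]. We call $\phi^2$ its condensed part and $g^2$ its uncondensed part. The transverse and longitudinal susceptibilities are

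$$
\chi_T=\phi/J,\qquad \chi_L=\partial_J\phi .
$$

The function $W$ is jointly convex in $(\nu,J)$. Indeed, $\|(B+J)v\|^2/(1/u)$ is jointly convex in $(1/u,J)$ for every vector $v$. By the Gibbs variational principle, $W$ is a supremum of such convex functions.

### 2.2. Flow of the effective potential

The effective potential is the Legendre transform

$$
U(\nu,\rho)=\sup_{J\ge0}\big[\,2J\sqrt\rho-W(\nu,J)\big]. \tag{5}
$$

The bracket is jointly concave in $(\nu,J)$, so $U$ is concave in $\nu$.

The exact order parameter is $\rho_0=\phi(J\to0^+)^2$, with the thermodynamic limit taken first. For $\rho\le\rho_0$ we have $U=-P$. For $\rho>\rho_0$ we have $\partial_\rho U=J/\phi$.

We use the Callan–Symanzik regulator $\Delta S=R\int|\varphi|^2$ with $R>0$. It shifts $\nu$ to $\nu+R$, so the flowing potential is

$$
U_R(\rho)=U(\nu+R,\rho)-R\rho . \tag{6}
$$

From Eq. (3) we obtain

$$
\partial_RU_R(\rho)=g^2, \tag{7}
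$$

with $g$ evaluated at $\nu+R$ and $\phi=\sqrt\rho$. This is the Wetterich equation [12] for a constant field. Its right hand side is the trace of the full boson propagator, with the additive constant fixed by normal ordering.

Throughout, we abbreviate

$$
m=U_R'+R=\frac1{\chi_T},\qquad \lambda=U_R'',\qquad m+2\rho\lambda=\frac1{\chi_L}. \tag{8}
$$

Primes denote $\rho$-derivatives. The identities with the susceptibilities apply wherever $J>0$.

## 3. Exact constraints on the flow

The following statements hold at fixed $\ell$, for all $\mu$ and all $u>0$. They are valid in finite volume at $T>0$, in the thermodynamic limit, and in the limit $T\to0$.

**(A) Shape of the potential.** For every $R>0$, the potential $U_R$ is convex in $\rho$, and $\lambda>0$ wherever $\rho>0$ and $m>0$. It has exactly one local minimum $\rho_{0,R}$ on $[0,\infty)$, which is continuous in $(T,\mu,\nu,R)$. For $R\to\infty$ this minimum tends to the BCS order parameter. For $R\to0$ it tends to $\rho_0$ at every $\nu$ where $P$ is differentiable in $\nu$, hence for all but countably many $\nu$.

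**(B) Closed flow inequality.** Wherever $\rho>0$ and $m>0$, the exact flow obeys $\partial_RU_R\ge0$ and

$$
\boxed{\;\big(\partial_\rho\partial_RU_R\big)^2\le4\,\partial_RU_R\;\frac{U_R''\,\big(U_R'+R+\rho U_R''\big)}{(U_R'+R)^2}\;} \tag{9}
$$

After a limit has been taken, $\partial_R$ denotes the right derivative and Eq. (9) holds for almost every such $\rho$. It also carries over to any zero-range limit $\ell\to0$ in which $W$ converges.

### 3.1. Two properties of the generating function

Appendices A and B establish the following two properties, from which (A) and (B) follow.

First, there is a positive measure $\sigma$ on $[0,\infty)$ such that

$$
\chi_T(J)=u+\int\frac{d\sigma(s)}{s+J^2}. \tag{10}
$$

Second, the uncondensed contact obeys

$$
|g(J_2)-g(J_1)|\le\int_{J_1}^{J_2}\sqrt{\chi_T^2-\chi_L^2}\;dJ\qquad(0<J_1<J_2). \tag{11}
$$

### 3.2. Derivation of (A)

We use lattice units, $\ell=1$.

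*Convexity and uniqueness*

Write $W=uJ^2+\mathcal P(u,uJ)$, where $\mathcal P(u,j)$ is the pressure of the Hubbard model in a pair field $j$. The function $\mathcal P$ is convex in $j$, has Lipschitz constant one, and grows linearly at large $j$. Convexity gives $\chi_L\ge u$. The linear growth gives $\sigma\neq0$.

By Eq. (10), $1/\chi_T$ then has a strictly positive $J$-derivative. Since $\chi_L>0$, so does $\rho=\phi^2$. Hence $\lambda=dm/d\rho>0$ outside the flat region, while $m=0$ inside it.

In the regulated theory the coupling is $u_R$, with $1/u_R=1/u+R$. Thus $m\to1/u+R>R$ for $\rho\to\infty$. Consequently $U_R'=m-R$ is nondecreasing, eventually positive, and has at most one zero. This proves that the minimum exists and is unique.

The function $U_R(\rho)$ is continuous in $(T,\mu,\nu,R)$ at each $\rho$, because $W$ is. When convex functions converge pointwise and the limit has a unique minimizer, their minimizers converge to it. Therefore $\rho_{0,R}$ is continuous.

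*The two ends of the flow*

Substituting $j=u_RJ$ in Eq. (5) gives

$$
U_R(\rho)=\frac\rho u+\sup_{j\ge0}\Big[-\frac{(j-\sqrt\rho)^2}{u_R}-\mathcal P(u_R,j)\Big]. \tag{12}
$$

The supremum differs from $-\mathcal P(u_R,\sqrt\rho)$ by at most $u_R/4$. Moreover, $|\mathcal P(u_R,j)-\mathcal P(0,j)|\le u_R$. For $R\to\infty$, the potential therefore converges uniformly to

$$
U_{\rm BCS}(\rho)=\rho/u-\mathcal P(0,\sqrt\rho).
$$

This function is strictly convex in $\rho$, so the minimizers converge as well.

Now let $R\to0$. For $\rho>\rho_0$, the slope $\partial_\rho U(\nu+R,\rho)$ tends to a positive number and eventually exceeds $R$. Hence $\limsup\rho_{0,R}\le\rho_0$.

For the opposite bound, suppose $\rho_0>0$. The concave function $U(\cdot,\rho_0)$ lies above $U(\cdot,0)=-P$ and touches it at $\nu$. Any supporting line of $U(\cdot,\rho_0)$ at $\nu$ therefore also supports $-P$. If $P$ is differentiable at $\nu$, this line is the tangent of $-P$, and

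$$
0\le U(\nu+R,\rho_0)-U(\nu+R,0)=o(R).
$$

Convexity in $\rho$ gives $(\rho_0-\rho)\,m(\rho)=o(R)$ for each $\rho<\rho_0$. Thus $m(\rho)<R$ for small $R$, which means $\rho_{0,R}>\rho$. This completes the proof of (A).

### 3.3. Derivation of (B)

Eq. (11) shows that $g$ is locally Lipschitz in $J$. Dividing by $\chi_L=\partial_J\phi$ and using Eq. (8), we find

$$
(\partial_\phi g)^2\le\frac{\chi_T^2}{\chi_L^2}-1=\frac{4\rho\lambda\,(m+\rho\lambda)}{m^2}. \tag{13}
$$

By Eq. (7),

$$
\partial_\rho\partial_RU_R=\partial_\rho g^2=\frac{g}{\phi}\,\partial_\phi g .
$$

Squaring this identity and inserting Eq. (13) yields Eq. (9).

## 4. Application to the BCS-BEC crossover

*Symmetric and broken regimes*

Statement (A) shows that the division of the flow into two regimes in [1] is exact for the present regulator. Either $U_R'(0)\ge0$ and $\rho_{0,R}=0$, or $U_R'(0)<0$ and there is one nonzero minimum. A metastable minimum never forms, and $\rho_{0,R}$ never jumps at any $R>0$.

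Whenever BCS theory predicts order, the flow starts in the broken regime. Thus precondensation occurs at every point of the phase diagram that is ordered in BCS theory but normal in the exact theory.

In finite volume at $T>0$ all quantities are smooth, and Eq. (9) bounds the flow in each regime. In the symmetric regime, the mass $U_R'(0)$ obeys

$$
|\partial_RU_R'(0)|\le2g\sqrt{\lambda/m}. \tag{14}
$$

In the broken regime we have $m=R$ at the minimum and $\partial_R\rho_{0,R}=-\partial_RU_R'/\lambda$. Hence

$$
|R\,\partial_R\rho_{0,R}|\le2g\sqrt{\rho_{0,R}+R/\lambda}. \tag{15}
$$

These bounds involve only the couplings that the quartic truncation retains, together with the flow $g^2$ of the potential itself. All neglected vertices and all momentum dependence are already accounted for.

*Pair susceptibility*

Since $\partial_RU_R\ge0$, we have $U\le U_{\rm BCS}$. Suppose BCS theory has a minimum at $\rho_{\rm BCS}>0$, with pressure $P_{\rm BCS}$. Convexity in $\rho$ gives

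$$
\rho_{\rm BCS}\,U'(0)\le U(\rho_{\rm BCS})-U(0)\le P-P_{\rm BCS}.
$$

The exact pair susceptibility at zero source therefore satisfies

$$
\chi_T\ge\frac{\rho_{\rm BCS}}{P-P_{\rm BCS}} . \tag{16}
$$

The right hand side is fixed by the equation of state and by mean field theory.

*Few-body physics in vacuum*

Consider a finite box at $T=0$ in which the empty state is the unique ground state for the regulator values considered. All quantities are then analytic near $J=0$.

The two-body problem gives $m=1/u_R-V^{-1}\sum_p[2(\varepsilon_p-\mu)]^{-1}$ at $\rho=0$. Thus $\partial_Rm=1$ and $g^2=\frac12\rho^2\partial_R\lambda+O(\rho^3)$. At order $\rho^2$, statement (B) becomes

$$
0\le\partial_R\lambda\le2\lambda/m . \tag{17}
$$

Fluctuations can only lower the dimer-dimer vertex at zero momentum. Between two scales, they lower it at most in proportion to $m^2$. This holds without solving the four-body problem.

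*The scale-invariant point*

For this paragraph we assume, as in [1], that the zero-range limit of $W$ exists. Stability and the ground state thermodynamic limit of the zero-range gas without source were established by Goto [13].

Since $\ell$ is the only additional scale, the limit obeys

$$
W(s^2T,s^2\mu,s\nu,s^3J)=s^5\,W(T,\mu,\nu,J).
$$

At the quantum critical point $T=\mu=\nu=0$ [14], this implies $\phi\propto J^{2/3}$ and $g=c\,\phi$ for a universal number $c$. The BCS lower bound on $W$ shows that $\phi\ne0$ for $J>0$.

Now $\chi_T/\chi_L=3/2$, and Eq. (13) gives $c^2\le5/4$. Therefore

$$
1\le\frac{\partial_\nu U}{\rho}\le\frac94,\qquad\text{equivalently}\qquad \frac{\phi^2}{\phi^2+g^2}\ge\frac49 . \tag{18}
$$

Mean field theory gives the value one for both ratios. Eq. (18) limits the total effect of fluctuations on this universal amplitude, at a point where no expansion parameter exists.

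## 5. Outlook

We have shown that the exact Callan–Symanzik flow of the crossover has the single-minimum structure found in the truncation of [1]. It also obeys a closed inequality, against which any truncation using this regulator can be tested.

Three questions remain open.

- The proof requires a pair interaction with a nonnegative kernel in position space. It does not cover the momentum-dependent boson regulator used in [1].
- The bound (15) is not integrable at $R=0$. It therefore establishes neither superfluidity at unitarity nor continuity of $\rho_0$. Since Eq. (11) holds in every dimension, a proof of superfluidity needs an additional infrared estimate.
- The Cauchy–Schwarz step in Appendix A ignores the different spatial ranges of the normal and anomalous pair correlations. Resolving these ranges should sharpen Eq. (9).

## Appendix A. Correlation inequality in finite volume

We set $\ell=1$ and use two published results. A real polynomial is called *stable* if it does not vanish when all its variables have positive imaginary part.

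- **(S1)** If $q$ is stable and $c\ge0$, then $(1-c\,\partial_1\partial_2)q$ is stable or identically zero [15].
- **(S2)** If $q$ is stable and of degree at most one in each variable, then $\partial_iq\,\partial_jq-q\,\partial_i\partial_jq\ge0$ at every real point [16].

*A stable generating polynomial*

Divide $\beta$ into $N$ steps of length $\epsilon$. Attach variables $a_X,b_X$ to each space-time point $X=(x,n)$, and define

$$
Q={\rm Tr}\prod_{n=1}^N\Big[e^{-\epsilon K}\prod_x\big((1+a_XB_x^\dagger)(1+b_XB_x)+\epsilon uB_x^\dagger B_x\big)\Big]. \tag{A.1}
$$

If $Q_0$ denotes the same polynomial at $u=0$, then

$$
Q=\prod_X\big(1+\epsilon u\,\partial_{a_X}\partial_{b_X}\big)\,Q_0 . \tag{A.2}
$$

To evaluate $Q_0$, represent the two spin components as $c_\uparrow=c\otimes1$ and $c_\downarrow=(-1)^{\hat N}\otimes c$. Here $\hat N$ counts spinless fermions. Conjugating the first factor by $(-1)^{\hat N(\hat N-1)/2}$ turns $B_x$ into $c_x\otimes c_x$ and leaves $K$ unchanged.

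Each coefficient of $Q_0$ is then the square of a spinless free trace. For creators on a set $S$ and annihilators on a set $S'$, Wick's theorem gives this trace as $\pm Z_0\det G_{S',S}$. Here $Z_0$ is the spinless partition function and $G$ is the real matrix of time-ordered contractions. The trace vanishes unless $|S|=|S'|$. The Cauchy–Binet formula yields

$$
Q_0=Z_0^2\det\big(1+\hat a\,G^{\rm T}\hat b\,G\big), \tag{A.3}
$$

with diagonal matrices $\hat a$ and $\hat b$.

Suppose ${\rm Im}\,a_X>0$ and ${\rm Im}\,b_X<0$ for all $X$. A null vector $v\ne0$ of the matrix in Eq. (A.3) would satisfy

$$
v^\dagger\hat a^{-1}v+(Gv)^\dagger\hat b\,(Gv)=0 .
$$

The left hand side has strictly negative imaginary part, so no such vector exists. Hence $Q_0$ is stable in the variables $(a_X,-b_X)$.

By Eq. (A.2) and (S1), $Q$ is stable in the same variables. It has nonnegative coefficients and a positive constant term.

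*Zeros for uniform sources*

For $a_X=\epsilon a$ and $b_X=\epsilon b$, the polynomial depends only on $t=ab$. Every $t\notin(-\infty,0]$ can be written as $ab$ with ${\rm Im}\,a>0>{\rm Im}\,b$. All zeros therefore lie at negative $t$, and

$$
\log Q(t)-\log Q(0)=\sum_i\log(1+t/t_i),\qquad t_i>0 .
$$

This is a complete Bernstein function, meaning that it is nonnegative with derivative of the form $c+\int d\sigma(s)/(s+t)$, where $c\ge0$ and $\sigma\ge0$. This class is closed under pointwise limits [17].

By the Trotter formula, $Q$ converges for $N\to\infty$ to the partition function of

$$
K-u\sum_xB_x^\dagger B_x-\sum_x(aB_x^\dagger+bB_x).
$$

The convergence is locally uniform in complex $(a,b)$. Setting $a=b=uJ$ and using $\chi_T=\partial W/\partial(J^2)$ gives Eq. (10). The constant term equals $u$ because $\mathcal P$ grows only linearly in $j$.

*Three-point inequality*

Let $f=\log Q$, with subscripts denoting derivatives. By (S2),

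$$
f_{a_Xa_Y}\le0,\qquad f_{b_Xa_Y}\ge0 \tag{A.4}
$$

at all real points where $Q\neq0$.

Fix positive values of all variables. For $Y\ne X$, label $a_X,b_X,a_Y$ by $1,2,3$. Shift $a_Y$ by a real number $z$, and put $y=z/(1+f_3z)$. Since $Q$ is affine in $a_Y$, any quotient $Q_I/Q$ with $I\subset\{1,2\}$ changes to $Q_I/Q+y\,\partial_3(Q_I/Q)$. Therefore

$$
f_{12}(z)=f_{12}+f_{123}\,y-f_{13}f_{23}\,y^2 . \tag{A.5}
$$

As $z$ varies, $y$ takes all real values except at most one. By Eq. (A.4), the quadratic in Eq. (A.5) is thus nonnegative on the whole real line. Its discriminant cannot be positive:

$$
f_{a_Xb_Xa_Y}^2\le4\,f_{a_Xb_X}\,(-f_{a_Xa_Y})\,f_{b_Xa_Y}. \tag{A.6}
$$

For $Y=X$, Eq. (A.6) holds with equality. Indeed, $f_{a_Xa_X}=-f_{a_X}^2$ and $f_{a_Xb_Xa_X}=-2f_{a_X}f_{a_Xb_X}$.

Now take uniform sources, so that $\partial_a=\epsilon\sum_Y\partial_{a_Y}$, and write $D=f_{a_Xb_X}$. We sum the square root of Eq. (A.6) over $Y$ and apply the Cauchy–Schwarz inequality. This gives

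$$
(\partial_aD)^2\le4D\,(-\partial_af_{a_X})\,(\partial_af_{b_X}). \tag{A.7}
$$

For $N\to\infty$, the quantities $f_{a_X}$, $f_{b_X}$ and $D$ converge to $\langle B^\dagger\rangle$, $\langle B\rangle$ and $\langle B^\dagger B\rangle-\langle B^\dagger\rangle\langle B\rangle$, respectively. Their derivatives converge too, because their numerators and denominators are entire in $(a,b)$ and converge locally uniformly.

By ${\rm U}(1)$ symmetry, $\langle B\rangle=a\,w(ab)$ and $\langle B^\dagger\rangle=b\,w(ab)$ for some function $w$, while $D$ depends only on $ab$. At $a=b=j$, define

$$
x_T=w,\qquad x_L=w+2j^2w' .
$$

The last two factors in Eq. (A.7) are then $(x_T-x_L)/2$ and $(x_T+x_L)/2$. Since $\partial_jD=2\partial_aD$, we obtain

$$
(\partial_jD)^2\le4D\,(x_T^2-x_L^2). \tag{A.8}
$$

Finally, $j=uJ$, $g^2=u^2D$ and $\chi_{T,L}=u+u^2x_{T,L}$. Hence

$$
(\partial_Jg^2)^2\le4g^2(\chi_T-\chi_L)(\chi_T+\chi_L-2u)\le4g^2(\chi_T^2-\chi_L^2). \tag{A.9}
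$$

Integrating the resulting bound on $\partial_J\sqrt{g^2+\delta}$ and letting $\delta\to0$ proves Eq. (11). Both sides of Eq. (11) have the same dimension, so restoring $\ell$ leaves it unchanged.

As a check, consider one free level of energy $\xi>0$ at $T=0$, with $E=\sqrt{\xi^2+j^2}$. Then $\sqrt D=(1-\xi/E)/2$, $x_T=1/(2E)$ and $x_L=\xi^2/(2E^3)$. The ratio of the two sides of Eq. (A.8) is $\xi^2/(E^2+\xi^2)$, which tends to $1/2$ for $j\to0$. The constant in Eq. (A.8) is thus within a factor of two of the best possible one.

## Appendix B. Thermodynamic, zero temperature and zero-range limits

Let $W_n(\nu,J)$ be a sequence of finite-volume generating functions that converges pointwise to a finite limit $W$. By joint convexity, the convergence is locally uniform.

The functions $W_n(\nu,\sqrt t)-W_n(\nu,0)$ are complete Bernstein functions of $t$, and so is their limit. At fixed $\ell$ this gives Eq. (10) for the limit. These functions form a normal family on $\mathbb C\setminus(-\infty,0]$. Consequently $\phi$, $\chi_T$ and $\chi_L$ converge locally uniformly for $J>0$, and their limits are continuous in $(\nu,J)$.

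Fix $J_1$ and $J_2$. Outside a countable set of $\nu$, both $W(\cdot,J_1)$ and $W(\cdot,J_2)$ are differentiable. At such points the derivatives of the convex functions $W_n$ converge, so Eq. (11) holds in the limit.

For arbitrary $\nu$, we define $g^2=-\partial_\nu^+W-\phi^2$ using the right derivative. Right derivatives of convex functions are right-continuous. Approaching $\nu$ from above therefore extends Eq. (11) to every $\nu$.

It remains to justify Eq. (7) in the limit. For $\rho>\rho_0$, the maximizer $J(\nu)$ in Eq. (5) is unique and continuous in $\nu$. The increment $U(\nu+h,\rho)-U(\nu,\rho)$ lies between the values of

$$
W(\nu,J)-W(\nu+h,J)=\int_\nu^{\nu+h}(\phi^2+g^2)\,d\nu'
$$

at $J=J(\nu)$ and at $J=J(\nu+h)$. By Eq. (11), the integrand is continuous in $J$, locally uniformly in $\nu'$. Dividing by $h$ and letting $h\downarrow0$ gives $\partial_\nu^+U=\rho+g^2$, as required.

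## References

[1] I. Boettcher, J. M. Pawlowski, S. Diehl, *Ultracold atoms and the Functional Renormalization Group*, arXiv:1204.4394.

[2] S. Diehl, S. Floerchinger, H. Gies, J. M. Pawlowski, C. Wetterich, arXiv:0907.2193.

[3] I. Boettcher, J. M. Pawlowski, C. Wetterich, arXiv:1312.0505.

[4] D. F. Litim, J. M. Pawlowski, L. Vergara, *Convexity of the effective action from functional flows*, arXiv:hep-th/0602140.

[5] C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[6] A. Mishra, A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527, Lemma 2.3.

[7] C. M. Newman, Commun. Math. Phys. 41 (1975) 1.

[8] Y. Kozitsky, Y. Holovatch, *The Lee-Yang property of the Blume-Capel model*, arXiv:2607.16958.

[9] O. Holtz, B. Sturmfels, J. Algebra 316 (2007) 634; M. Kummer, D. Plaumann, C. Vinzant, Math. Program. 153 (2015) 223.

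[10] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, M. W. Zwierlein, Science 335 (2012) 563.

[11] S. Tan, Ann. Phys. 323 (2008) 2971.

[12] C. Wetterich, Phys. Lett. B 301 (1993) 90.

[13] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[14] P. Nikolić, S. Sachdev, Phys. Rev. A 75 (2007) 033608.

[15] E. H. Lieb, A. D. Sokal, Commun. Math. Phys. 80 (1981) 153; J. Borcea, P. Brändén, Proc. London Math. Soc. 101 (2010) 73.

[16] P. Brändén, Adv. Math. 216 (2007) 302.

[17] R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, De Gruyter, 2012, Chapters 6 and 7.
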